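# NECESSARY AND SUFFICIENT CONDITIONS FOR POSTERIOR CONVERGENCE RATES WITH NONIID OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

The theorem of Ghosal and van der Vaart bounds the rate of convergence of a posterior distribution in terms of tests, entropy and prior mass. We replace its entropy and prior mass conditions by a single weaker condition, and show that this condition is necessary as well as sufficient for convergence in all experiments that admit the tests. When the Kullback–Leibler divergence is dominated by the testing distance, we obtain equivalences within each single experiment. On a convex parameter set, the maximal posterior risk of every prior is of the order of an explicit squared doubling radius, without any entropy condition. For a prior that does not change with the sample size, the prior mass condition is necessary for nonparametric rates. We also show that, in compact models, a small perturbation of any prior makes the posterior converge at the rate of any given estimator, in any continuous distance. The results are applied to independent observations, Markov chains, white noise, Gaussian time series and the Dirichlet process.

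**1. Introduction.** Consider an observation $X^{(n)}$ with law $P_\theta^{(n)}$, $\theta\in\Theta$, a prior $\Pi_n$ and a semimetric $d_n$ on $\Theta$. The posterior distribution converges at the rate $\varepsilon_n$ at $\theta_0$ if
$$P_{\theta_0}^{(n)}\Pi_n\big(\theta:d_n(\theta,\theta_0)>M_n\varepsilon_n\mid X^{(n)}\big)\to0\qquad\text{for every }M_n\to\infty. \tag{1.1}$$
It converges uniformly at this rate if the supremum of the left side over $\theta_0\in\Theta$ tends to zero. Extending the i.i.d. theory of [8], Ghosal and van der Vaart ([9], Theorem 1) derived (1.1) from three assumptions: exponentially powerful tests against balls, a bound on the local entropy, and a bound on the prior mass of shells around $\theta_0$ relative to that of a Kullback–Leibler neighborhood.

These assumptions have been relaxed in several ways. Xing [20] replaced the entropy by a prior-weighted version, following Walker, Lijoi and Prünster [19]. Higher moments of the log likelihood ratio can be omitted from the neighborhood; see [10], [11] and [22]. Birgé [4] gave nonasymptotic bounds under an entropy condition and a doubling-type condition on the prior, and Baraud [1] used a doubling condition for a Bayes-like posterior built from tests. Kleijn [13] gave an abstract treatment based on tests and remote contiguity, and Mildner [16] has recently treated Gibbs posteriors. Less is known in the converse direction. Barron [2] characterized exponentially fast posterior consistency by tests and sets of small prior mass. Castillo [5] proved lower bounds on rates for Gaussian process priors, by comparing the prior masses of balls. Hoffmann, Rousseau and Schmidt-Hieber [12] showed that the testing approach has limitations for other losses, and asked for a generic way to obtain priors whose posteriors attain the minimax rate.

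Our aim is to turn the theorem of [9] into an equivalence. Theorem 1 gives the weakest condition on the prior under which tests and a Kullback–Leibler bound imply (1.1). Its sufficiency half is a refinement of the results in [10] and [20]; the main new point is that no further weakening is possible. Theorems 2 and 3 characterize the priors that attain a rate in one given experiment. Theorem 4 dispenses with tests, entropy and prior mass at the price of perturbing the prior, and answers the question of [12] for compact models, although not constructively. We know of no earlier versions of Theorem 1(ii), of the equivalences in Theorems 2 and 3, or of Theorem 4.

The general results are stated in Section 2 and specialized in Sections 3–5. Section 5 also answers a question on Gaussian time series left open in [9]. Section 6 contains applications and Section 7 the proofs of the general results.

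We write $K(p,q)$ for the Kullback–Leibler divergence, $Pf$ for $\int f\,dP$, $N(\varepsilon,A,d)$ for the covering number and $B(\theta,t)$ for the closed $d_n$-ball. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constants.

**2. General theorems.** The measures $P_\theta^{(n)}$ have jointly measurable densities $p_\theta^{(n)}$ relative to a $\sigma$-finite measure. The set $\Theta$ is separable for two semimetrics $d_n$ and $e_n$, whose Borel sets are measurable. Rates satisfy $\varepsilon_n\to0$ and $n\varepsilon_n^2\ge1$.

We use the testing assumption of [9]: there are constants $c,\xi>0$ such that, whenever $d_n(\theta_1,\theta_0)>t>0$, some test $\phi$ satisfies
$$P_{\theta_0}^{(n)}\phi\le e^{-cnt^2},\qquad \sup_{\theta:\,e_n(\theta,\theta_1)<\xi t}P_\theta^{(n)}(1-\phi)\le e^{-cnt^2}. \tag{2.1}$$
We also fix measurable functions $k_n:\Theta\to[0,\infty]$ with $\Pi_n(k_n<\infty)>0$ such that, for a constant $\Gamma$,
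$$K(p_{\theta_0}^{(n)},p_\theta^{(n)})\le\Gamma\,(1+k_n(\theta)),\qquad\theta\in\Theta. \tag{2.2}$$
The divergence itself is a possible choice of $k_n$.

2.1. *The exact condition.* Fix measurable sets $\Theta_n\subset\Theta$, for instance $\Theta_n=\Theta$. For $L\ge1$ and $t>0$, put
$$Z_n=Z_n(L)=\int e^{-L(1+k_n)}\,d\Pi_n,\qquad A_n(t)=\{\theta\in\Theta_n:t<d_n(\theta,\theta_0)\le2t\}.$$
The *diffuse part* of the shell $A_n(t)$ consists of the points near which the prior has little mass:
$$D_n(t)=\Big\{\theta\in A_n(t):\Pi_n\big(\theta'\in A_n(t):e_n(\theta',\theta)<\xi t/2\big)\le e^{-cnt^2/4}Z_n\Big\}.$$
With $t_j=2^j\varepsilon_n$, define
$$\Delta_n(J,L)=\frac1{Z_n}\sum_{j\ge J}\Big[e^{-3cnt_j^2/4}\,\Pi_n(A_n(t_j))+\Pi_n(D_n(t_j))\Big].$$
Our condition is
$$\lim_{J\to\infty}\limsup_{n\to\infty}\Delta_n(J,L)=0\qquad\text{for every }L\ge1. \tag{2.3}$$

THEOREM 1. (i) *If* (2.1) *and* (2.2) *hold, then for all $n$, $J$ and $L$,*
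$$P_{\theta_0}^{(n)}\Pi_n\big(\theta\in\Theta_n:d_n(\theta,\theta_0)>2^J\varepsilon_n\mid X^{(n)}\big)\le\frac{2(\Gamma+1)}L+3\Delta_n(J,L).$$
*In particular,* (2.3) *implies that, for every $M_n\to\infty$,*
$$P_{\theta_0}^{(n)}\Pi_n\big(\theta\in\Theta_n:d_n(\theta,\theta_0)>M_n\varepsilon_n\mid X^{(n)}\big)\to0. \tag{2.4}$$

(ii) *Suppose that $d_n\le e_n$, $k_n\ge nd_n^2(\cdot,\theta_0)$ and $k_n(\theta_0)=0$. If* (2.3) *fails for some $c,\xi>0$, then* (2.4) *fails in some sequence of experiments that satisfies* (2.2) *for some $\Gamma$, and* (2.1) *with the constants $c'=\min(c/128,1/4)$ and $\xi'=\min(\xi/32,1/2)$.*

*Hence, under the assumptions of* (ii), *assertion* (2.4) *holds in all experiments that satisfy* (2.1) *and* (2.2) *for some constants if and only if* (2.3) *holds for all $c,\xi>0$.*

The assumption $k_n\ge nd_n^2$ is no restriction. Indeed, (2.1) and inequality (7.1) below force $K(p_{\theta_0}^{(n)},p_\theta^{(n)})\ge cnd_n^2(\theta,\theta_0)-2$.

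Entropy is one way to bound the diffuse part. An $e_n$-ball of radius less than $\xi t/4$ that meets $D_n(t)$ lies within distance less than $\xi t/2$ of a point of $D_n(t)$. So if a measurable set $S\subset A_n(t)$ is covered by $N$ such balls, then
$$\Pi_n(D_n(t)\cap S)\le Ne^{-cnt^2/4}Z_n. \tag{2.5}$$
Theorem 1 of [9] assumes that $\{\theta\in\Theta_n:d_n(\theta,\theta_0)<\varepsilon\}$ is covered by $e^{n\varepsilon_n^2}$ balls of radius $\xi\varepsilon/2$, for every $\varepsilon>\varepsilon_n$. It also assumes that $\Pi_n(A_n(t_j))\le e^{cnt_j^2/2}\Pi_n(B_n)$ for large $j$, where $B_n$ is a set on which the divergence is at most $n\varepsilon_n^2$ and a higher moment is controlled as well. Take $k_n$ equal to the divergence, and change the covering radius by a numerical factor to $\xi\varepsilon/9$. Then $Z_n\ge e^{-2Ln\varepsilon_n^2}\Pi_n(B_n)$, and (2.5) gives, for large $J$,
$$\Delta_n(J,L)\le2e^{2Ln\varepsilon_n^2}\sum_{j\ge J}e^{-cnt_j^2/4}.$$
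This tends to zero as $J\to\infty$, uniformly in $n$. Thus, up to that numerical factor, part (i) contains the theorem of [9], with no higher moment. By part (ii), any other theorem that uses only (2.1), (2.2) and the prior has hypotheses that imply (2.3), up to the values of $c$ and $\xi$.

2.2. *The exact rate of a prior.* Part (ii) concerns a class of experiments. For a converse in one given experiment we need more structure. Call the experiments *regular* if (2.1) holds with $e_n=d_n$ at every $\theta_0\in\Theta$, with the same constants, and
$$K(p_\theta^{(n)},p_{\theta'}^{(n)})\le\Gamma\big(1+nd_n^2(\theta,\theta')\big),\qquad\theta,\theta'\in\Theta. \tag{2.6}$$
Regularity is preserved if $d_n$ is replaced by a uniformly equivalent semimetric.

Call $(\Theta,d_n)$ *geodesic* if, for all $\theta,\theta'$ and $0\le u\le d_n(\theta,\theta')$, some point is at distance $u$ from $\theta$ and at distance $d_n(\theta,\theta')-u$ from $\theta'$. Convex subsets of seminormed spaces are geodesic. Define the maximal posterior risk and the *doubling radius* of the prior, both possibly infinite, by
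$$\mathcal R_n=\sup_{\theta\in\Theta}P_\theta^{(n)}\int d_n^2(\theta',\theta)\,d\Pi_n(\theta'\mid X^{(n)}),$$
$$\rho_n=\inf\Big\{\varepsilon\ge n^{-1/2}:\Pi_n(B(\theta,4\varepsilon))\le e^{n\varepsilon^2}\Pi_n(B(\theta,\varepsilon))\text{ for all }\theta\in\Theta\Big\}.$$

THEOREM 2. *Let the experiments be regular and $(\Theta,d_n)$ geodesic. There is a constant $C$, depending only on $c$, $\xi$ and $\Gamma$, such that for every $n$ and every prior $\Pi_n$,*
$$C^{-1}\rho_n^2\le\mathcal R_n+n^{-1}\le C\rho_n^2.$$
*Moreover, if $\inf_\theta P_\theta^{(n)}\Pi_n(B(\theta,\varepsilon)\mid X^{(n)})\ge a>0$ for some $\varepsilon\ge n^{-1/2}$, then $\rho_n\le C\varepsilon/a$. In particular, the posterior converges uniformly at the rate $\varepsilon_n$ if and only if $\rho_n=O(\varepsilon_n)$.*

Thus one inequality at one scale takes the place of the entropy condition and of the conditions on all shells. The theorem also shows that concentration improves itself. If every ball $B(\theta,\varepsilon)$ receives expected posterior mass at least $1/100$ under $\theta$, then the posterior risk is $O(\varepsilon^2)$.

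The assumption on $\Theta$ cannot simply be dropped. For $\Theta=\{0,1\}$, $X^{(n)}\sim N(\theta,1/n)$ and prior odds $e^{-n}$ on $0$, we have $\rho_n=n^{-1/2}$ for $n>16$, but the posterior is inconsistent at $0$.

2.3. *Fixed priors.* If the prior does not depend on $n$, then $\Theta$ need not be geodesic and there is a converse at each single point. Consider the following condition on $\theta$, for constants $M,C\ge1$:
$$\Pi(B(\theta,M\varepsilon_1))\ge C^{-1},\qquad\Pi(B(\theta,4M\varepsilon_n))\le e^{Cn\varepsilon_n^2}\,\Pi(B(\theta,M\varepsilon_n))\quad\text{for all }n. \tag{2.7}$$

THEOREM 3. *Let the experiments be regular, with $d_n=d$ and $\Pi_n=\Pi$. Let $\varepsilon_n$ be nonincreasing and $n\varepsilon_n^2$ nondecreasing.*

(i) *If the posterior converges at the rate $\varepsilon_n$ at $\theta_0$, then* (2.7) *holds at $\theta_0$ for some $M$ and $C$. The converse is true if*
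$$\sup_{t>\varepsilon_n}\log N(\xi t/9,B(\theta_0,t),d)=O(n\varepsilon_n^2). \tag{2.8}$$

(ii) *If $\Theta$ is totally bounded, then the posterior converges uniformly at the rate $\varepsilon_n$ if and only if* (2.7) *holds for all $\theta$ with the same $M$ and $C$.*

(iii) *If $n^{1-s}\varepsilon_n^2$ is nondecreasing for some $s>0$, then* (2.7) *may be replaced in* (i) *and* (ii) *by the prior mass condition*
$$\Pi(B(\theta,M\varepsilon_n))\ge e^{-Cn\varepsilon_n^2}\quad\text{for all }n. \tag{2.9}$$
*In this case* (2.8) *may be replaced by the assumption that, for every $b>0$, there are measurable sets $S_n$ and a constant $C_b$ with $\Pi(S_n^c)\le e^{-bn\varepsilon_n^2}$ and $\log N(C_b\varepsilon_n,S_n,d)\le C_bn\varepsilon_n^2$.*

2.4. *Perturbed priors.* The last result concerns one arbitrary experiment, so we omit $n$. It assumes neither (2.1) nor (2.2).

THEOREM 4. *Let $\Theta$ be a compact metric space such that $\theta\mapsto p_\theta$ is continuous into $L_1$. Let $d$ be a continuous semimetric on $\Theta$ and $T$ an estimator with values in $\Theta$.*

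(i) *For every $\gamma>0$ there is a prior $\Pi$ such that*
$$P_\theta\int d(\theta',\theta)\,d\Pi(\theta'\mid X)\le2P_\theta\,d(T,\theta)+\gamma\qquad\text{for all }\theta\in\Theta.$$

(ii) *Suppose that $\sup_\theta P_\theta(d(T,\theta)>\varepsilon)\le\delta^2$, where $\varepsilon>0$ and $0<\delta<1$. For every prior $\Pi_0$ with full support there is a probability measure $\Lambda$ such that the prior $\Pi=(1-\delta)\Pi_0+\delta\Lambda$ satisfies*
$$\sup_{\theta\in\Theta}P_\theta\,\Pi\big(\theta':d(\theta',\theta)>3\varepsilon\mid X\big)\le2\delta.$$

The bound in (i) is pointwise in $\theta$. If $T$ adapts to unknown smoothness or sparsity, for instance in the uniform norm, then so does the posterior. The prior is obtained from a fixed point argument and is not explicit.

**3. Independent observations.** Let $P_\theta^{(n)}$ be a product of $n$ measures with densities $p_{\theta,i}$, and let $d_n^2$ be the average of the $n$ squared Hellinger distances. Then (2.1) holds at every point with $e_n=d_n$ and universal constants ([9], Lemma 2).

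Suppose that $aq_i\le p_{\theta,i}\le bq_i$ for probability densities $q_i$ and constants $0<a<b$. Then the divergence is bounded by a multiple of $nd_n^2$, so the experiments are regular. Furthermore,
$$d_n^2(\theta,\theta')\asymp\frac1n\sum_{i=1}^n\int\frac{(p_{\theta,i}-p_{\theta',i})^2}{q_i}.$$
The right side is a squared seminorm, whence Theorem 2 applies to every convex model of this type.

Without bounds on the densities, the Kullback–Leibler neighborhoods may be trivial. Theorem 8 of [9] then constructs a prior under a bound on the bracketing entropy. The following result needs metric entropy only.

THEOREM 5. *Let $\Theta$ be compact for $d_n$, with $\log N(\varepsilon_n,\Theta,d_n)\le n\varepsilon_n^2$. Every prior with full support is within total variation distance $e^{-n\varepsilon_n^2}$ of a prior $\Pi_n$ on $\Theta$ such that, for a universal constant $C$,*
$$\sup_{\theta\in\Theta}P_\theta^{(n)}\Pi_n\big(\theta':d_n(\theta',\theta)>C\varepsilon_n\mid X^{(n)}\big)\le2e^{-n\varepsilon_n^2}.$$

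PROOF. Identify points at distance zero. The squared Hellinger distance between the product measures is at most $nd_n^2$, so $\theta\mapsto p_\theta^{(n)}$ is continuous into $L_1$. Under the entropy bound, the estimator of Le Cam and Birgé, based on robust tests between the points of an $\varepsilon_n$-net, satisfies $\sup_\theta P_\theta^{(n)}(d_n(T,\theta)>C'\varepsilon_n)\le e^{-2n\varepsilon_n^2}$ for a universal $C'$; see [3] and [15], Chapter 16. Apply Theorem 4(ii). $\square$

**4. Markov chains and white noise.** Consider a stationary Markov chain whose transition densities satisfy $ar(y)\le p_\theta(y|x)\le br(y)$, for a probability density $r$ and constants $0<a<b$. Lemma 3 of [9] gives (2.1) for
$$d^2(\theta,\theta')=\iint\big(\sqrt{p_\theta(y|x)}-\sqrt{p_{\theta'}(y|x)}\big)^2r(x)\,d\mu(y)\,d\mu(x).$$
The stationary densities also lie between $ar$ and $br$. Hence the initial observation contributes at most $\log(b/a)$ to the divergence, and each transition at most a multiple of $d^2$. The experiments are therefore regular. As in Section 3, $d$ is equivalent to a weighted $L_2$-distance, so Theorem 2 applies to convex sets of transition densities.

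The white noise model is regular for the $L_2$-norm on any parameter set, by Lemmas 5 and 6 of [9]. The same is true of regression with normal errors of known variance, for the empirical $L_2$-norm.

**5. Gaussian time series.** Let $X^{(n)}$ consist of $n$ consecutive values of a centered stationary Gaussian series with spectral density $f\in\mathcal F$. Write $\gamma_h(f)=\int_{-\pi}^\pi e^{ih\lambda}f(\lambda)\,d\lambda$, and let $T_n(f)$ be the covariance matrix. Section 6 of [9] measures entropy in the uniform norm and asks whether the $L_2$-norm can be used instead. It can. We use quadratic forms as test statistics, as is common for this model; see, for example, [17]. With $\|\cdot\|_F$ the Frobenius norm, put
$$d_n^2(f,g)=n^{-1}\|T_n(f-g)\|_F^2=\sum_{|h|<n}(1-|h|/n)\,\gamma_h^2(f-g).$$

LEMMA 1. *If $\sup_{f\in\mathcal F}\|\log f\|_\infty<\infty$, then the experiments are regular for $d_n$. If, moreover, $\sum_h|h|\gamma_h^2(f)\le M$ for all $f\in\mathcal F$, then they are regular for the $L_2$-distance.*

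PROOF. The eigenvalues of all matrices $T_n(f)$ lie in a fixed interval $[a,b]\subset(0,\infty)$. Let $H=T_n(f_1-f_0)$ and $S=X^THX$. If $d_n(f,f_1)\le d_n(f_1,f_0)/2$, then by the Cauchy–Schwarz inequality,
$$P_fS-P_{f_0}S=\operatorname{tr}\big(T_n(f-f_0)H\big)\ge\|H\|_F^2/2.$$
Under any $f\in\mathcal F$, the statistic $S$ is distributed as $\sum_ia_iZ_i^2$, where the $Z_i$ are independent standard normal, $|a_i|\le b^2$ and $\sum_ia_i^2\le b^2\|H\|_F^2$. Since $-\frac12\log(1-2y)-y\le2y^2$ for $|y|\le1/4$, we obtain, for $\lambda=\pm1/(16b^2)$,
$$\log P_fe^{\lambda(S-P_fS)}\le\|H\|_F^2/(128b^2).$$
By Markov's inequality, the test that rejects if $S>P_{f_0}S+\|H\|_F^2/4$ satisfies (2.1) with $\xi=1/2$ and $c=1/(128b^2)$.

The divergence of $p_f^{(n)}$ and $p_g^{(n)}$ equals $\frac12\sum_i(\lambda_i-1-\log\lambda_i)$, where $\lambda_i\in[a/b,b/a]$ are the eigenvalues of $T_n(g)^{-1/2}T_n(f)T_n(g)^{-1/2}$. This is at most a multiple of $\sum_i(\lambda_i-1)^2\le a^{-2}nd_n^2(f,g)$, which gives (2.6).

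Under the second assumption, Parseval's identity gives
$$2\pi\|f-g\|_2^2-4M/n\le d_n^2(f,g)\le2\pi\|f-g\|_2^2.$$
So (2.6) holds for the $L_2$-distance. If $\|f_1-f_0\|_2>t$ and $\pi nt^2\ge4M$, then $d_n(f_1,f_0)>\sqrt\pi\,t$, and the preceding test applies to the $L_2$-ball of radius $t/\sqrt8$ around $f_1$. For smaller $t$, take $\phi=1/2$ and decrease $c$. $\square$

Theorem 1 thus applies with $d_n$ and $e_n$ both equal to the $L_2$-distance, and Theorem 2 gives the exact rate of every prior on a convex class $\mathcal F$ as in the lemma.

**6. Applications.**

6.1. *Finite-dimensional models.* Let $\Theta\subset\mathbb R^p$ and let the experiments be regular for the Euclidean distance, so that (2.8) holds for every rate. For $\varepsilon_n=n^{-1/2}$, condition (2.7) is equivalent to doubling at $\theta$; see (7.3). By Theorem 3, the posterior of a fixed prior converges at the rate $n^{-1/2}$ at $\theta_0$ if and only if, for some $C$,
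$$\Pi(B(\theta_0,2u))\le C\,\Pi(B(\theta_0,u))\qquad\text{for all }u>0.$$
This replaces the assumption of a density bounded away from zero and infinity in Theorem 10 of [9]. If instead $-\log\Pi(B(\theta_0,u))\asymp u^{-\gamma}$ as $u\to0$, for some $\gamma>0$, then the posterior converges at the rate $n^{-1/(2+\gamma)}$ and at no faster power of $n$.

6.2. *Binary regression with a Dirichlet process prior.* Section 7.8 of [9] gives the upper bound $(\log n/n)^{1/3}$ for a monotone link function, whereas the minimax rate is $n^{-1/3}$. We show that the logarithmic factor is real, in a regular version of that model.

Let $(Z_i,Y_i)$ be i.i.d., with $Z_i$ uniform on $[0,1]$ and $Y_i$ binary with success probability $a+(b-a)H(Z_i)$ given $Z_i$. Here $0<a<b<1$ are known and $H$ is a distribution function on $[0,1]$. By Section 3, these experiments are regular for $\|H-H'\|_2$. Let $\Pi$ be the Dirichlet process with base measure $\alpha$.

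THEOREM 6. *Suppose that $\alpha$ and $H_0$ have densities on $[0,1]$ that are bounded away from zero and infinity. Then the posterior converges at $H_0$ at the rate $\delta_n=(\log(n+2)/n)^{1/3}$, and at no rate $\varepsilon_n=o(\delta_n)$.*

PROOF. We first show that, as $u\to0$,
$$-\log\Pi(B(H_0,u))\asymp u^{-1}\log(1/u). \tag{6.1}$$
Divide $[0,1]$ into $N$ equal intervals $I_j$, and let $W_j$ be the mass that $H$ gives to $I_j$. By Lemma 6.1 of [8], the event $\sum_j|W_j-H_0(I_j)|\le2/N$ has prior probability at least $e^{-CN\log N}$ for large $N$. On this event $\|H-H_0\|_\infty\lesssim1/N$. This gives one half of (6.1).

For the other half, let $H_0'\ge h$ and $\alpha'\le A$, and take $N=\lfloor h/(12u)\rfloor$. If $W_j\le h/(4N)$, then $H_0-H$ increases by at least $h/(4N)$ between $z$ and $z+1/(2N)$, for every $z$ in the left half of $I_j$. Hence $\int_{I_j}(H-H_0)^2\ge h^2/(64N^3)$. So $\|H-H_0\|_2\le u$ forces $W_j>h/(4N)$ for at least $k=\lceil N/2\rceil$ indices. For any set $S$ of $k$ indices, with $|\alpha|$ the total mass of $\alpha$,
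$$E\prod_{j\in S}W_j=\frac{\prod_{j\in S}\alpha(I_j)}{|\alpha|(|\alpha|+1)\cdots(|\alpha|+k-1)}\le\frac{(A/N)^k}{|\alpha|\,(k-1)!}.$$
Markov's inequality and a union bound give $\Pi(B(H_0,u))\le2^N(4A/h)^k/(|\alpha|(k-1)!)$, which completes the proof of (6.1).

The $u$-entropy of the distribution functions is $O(1/u)$ ([18], Theorem 2.7.5). Thus (2.8) and (2.9) hold for $\delta_n$, and Theorem 3 gives convergence at this rate.

Suppose that the posterior converges at a rate $\varepsilon_n=o(\delta_n)$. Put
$$\gamma_n=\sup_m\,(\varepsilon_m/\delta_m)\min\{1,(m/n)^{1/12}\},\qquad\eta_n=\gamma_n\delta_n\ge\varepsilon_n.$$
Then $\gamma_n\downarrow0$, the sequence $\eta_n$ is nonincreasing, and $n^{5/6}\eta_n^2$ is nondecreasing. By Theorem 3(iii) and (6.1), $\eta_n^{-1}\log(1/\eta_n)\lesssim n\eta_n^2$. This implies $\eta_n\gtrsim\delta_n$, a contradiction. $\square$

**7. Proofs.** We omit the index $n$ where possible, and write $P_0=P_{\theta_0}^{(n)}$ and $\ell_\theta=p_\theta^{(n)}/p_{\theta_0}^{(n)}$. We repeatedly use that $P_0(\psi\ell_\theta)\le P_\theta\psi$ for $\psi\ge0$. For any test $\psi$, the data processing inequality gives
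$$K(p,q)\ge P\psi\,\log\frac1{Q\psi}-\log2. \tag{7.1}$$

We begin with four lemmas. The first is a Fano-type form of the comparison of prior masses in Lemma 1 of [9] and in [5].

LEMMA 2. *Let $A\subset B$ be measurable, let $K(p_\theta,p_{\theta'})\le k$ for all $\theta'\in B$, and suppose that $a=P_\theta\Pi(A\mid X)>0$. Then $\Pi(A)>0$ and $\log(\Pi(B)/\Pi(A))\le(k+\log2)/a$.*

PROOF. The first assertion is clear. Let $q=\int_Bp_{\theta'}\,d\Pi(\theta')/\Pi(B)$ and $\psi=\Pi(A\mid X)$. By convexity, $K(p_\theta,q)\le k$. By Bayes' formula, $q\psi\le\int_Ap_{\theta'}\,d\Pi(\theta')/\Pi(B)$, so $Q\psi\le\Pi(A)/\Pi(B)$. Apply (7.1). $\square$

LEMMA 3. *Let $\Theta$ be geodesic, and suppose that $\Pi(B(\theta,4\varepsilon))\le D\,\Pi(B(\theta,\varepsilon))$ for all $\theta$, where $D\ge1$. Then, for all $\theta$ and $t\ge\varepsilon$,*
$$\Pi(B(\theta,t+\varepsilon))\le D\,\Pi(B(\theta,t)),\qquad\Pi(B(\theta,t))\le D^{t/\varepsilon}\,\Pi(B(\theta,\varepsilon)).$$

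PROOF. Let $F$ be a maximal subset of $B(\theta,t-\varepsilon)$ with mutual distances greater than $2\varepsilon$. It is countable, by separability. The balls $B(x,\varepsilon)$, $x\in F$, are disjoint and lie in $B(\theta,t)$. Since $\Theta$ is geodesic, every point of $B(\theta,t+\varepsilon)$ is within $2\varepsilon$ of a point of $B(\theta,t-\varepsilon)$, and hence within $4\varepsilon$ of a point of $F$. Summing the assumed inequality over $F$ gives the first assertion. The second follows by iteration. $\square$

The next proof uses square roots of integrated likelihoods, as in [19] and [20], and Jensen's inequality, in the manner of [14] and [22].

LEMMA 4. *Let the experiment be regular, $\varepsilon\ge n^{-1/2}$ and $\lambda\ge1$. If*
$$\Pi(B(\theta,t))\le e^{\lambda nt\varepsilon}\,\Pi(B(\theta,\varepsilon))\qquad\text{for all }\theta\in\Theta\text{ and }t\ge\varepsilon, \tag{7.2}$$
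*then $\mathcal R_n\le C\lambda^2\varepsilon^2$, where $C$ depends only on $c$, $\xi$ and $\Gamma$.*

PROOF. We may assume that $\xi\le1$. By (7.2), all $\varepsilon$-balls have positive mass. Fix $\theta_0$ and write $B=B(\theta_0,\varepsilon)$ and $r(\theta)=d_n(\theta,\theta_0)$. Put $M=\max(3/\xi,28/c)$, $s_j=2^jM\lambda\varepsilon$ and $A_j=\{s_j<r\le2s_j\}$ for $j\ge0$.

Let $F_j$ be a maximal subset of $A_j$ with mutual distances at least $\xi s_j$. The balls $B(x,\varepsilon)$, $x\in F_j$, are disjoint and lie in $B(\theta_0,3s_j)$. Since $B(\theta_0,3s_j)\subset B(x,5s_j)$, each has mass at least $e^{-5\lambda ns_j\varepsilon}\Pi(B(\theta_0,3s_j))$. Therefore
$$|F_j|\le e^{5\lambda ns_j\varepsilon},\qquad\Pi(A_j)\le e^{2\lambda ns_j\varepsilon}\,\Pi(B).$$

Partition $A_j$ into $|F_j|$ measurable cells, each contained in an open ball of radius $\xi s_j$ around a point of $F_j$. For a cell $E$, let $\phi$ be the test of (2.1) and $Y_E=\int_E\ell_\theta\,d\Pi$. By the Cauchy–Schwarz inequality,
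$$P_0Y_E^{1/2}\le(P_0\phi\,P_0Y_E)^{1/2}+\big(P_0(1-\phi)Y_E\big)^{1/2}\le2e^{-cns_j^2/2}\,\Pi(E)^{1/2}.$$
Because $\lambda\varepsilon\le cs_j/28$, the cells of $A_j$ satisfy
$$\sum_E\Pi(E)^{1/2}\le\big(|F_j|\,\Pi(A_j)\big)^{1/2}\le e^{cns_j^2/8}\,\Pi(B)^{1/2}.$$

Now put
$$W=\frac1{\Pi(B)}\int e^{cnr^2/8}\ell_\theta\,d\Pi,\qquad V=\frac1{\Pi(B)}\int\ell_\theta\,d\Pi.$$
Split $W$ over $B(\theta_0,s_0)$ and the cells, and use the subadditivity of the square root. As $cns_0^2/8\ge10$, we obtain
$$P_0W^{1/2}\le e^{cns_0^2/16+\lambda ns_0\varepsilon/2}+2\sum_{j\ge0}e^{-cns_j^2/8}\le2e^{cns_0^2/8}.$$
By Jensen's inequality, $P_0\log W\le2\log2+cns_0^2/4$. Restricting the integral in $V$ to $B$, and using Jensen's inequality and (2.6), gives $P_0\log V\ge-\Gamma(1+n\varepsilon^2)$. Finally, Jensen's inequality for the posterior gives
$$\frac{cn}8\int r^2\,d\Pi(\cdot\mid X)\le\log W-\log V.$$
Take expectations and use $n\varepsilon^2\ge1$. $\square$

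The last lemma combines Fan's inequality with the symmetry between the parameter and a posterior draw, which goes back at least to Cover and Hart [6]. Priors are tuned for posterior sampling in a related spirit, in sequential learning, by Xu and Zeevi [21].

Fan's inequality [7] states the following. If $G$ is a real function on the square of a compact convex subset of a Hausdorff topological vector space, lower semicontinuous in its first argument and concave in its second, then some $x$ satisfies $\sup_yG(x,y)\le\sup_yG(y,y)$.

LEMMA 5. *In the setting of Theorem 4, let $w\ge0$ be continuous on $\Theta^2$, and let $g\ge0$ be bounded and measurable, with $w(\theta',\theta)\le g(\theta',x)+g(\theta,x)$ for all $\theta,\theta',x$. Put $r(\theta)=P_\theta g(\theta,X)$. For every prior $\Pi_0$ with full support and every $\eta\in(0,1)$, there is a probability measure $\Lambda$ such that $\Pi_\Lambda=(1-\eta)\Pi_0+\eta\Lambda$ satisfies, for all $\theta$,*
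$$F(\Lambda,\theta):=P_\theta\int w(\theta',\theta)\,d\Pi_\Lambda(\theta'\mid X)\le2r(\theta)+\frac{2(1-\eta)}\eta\int r\,d\Pi_0.$$

PROOF. The probability measures on $\Theta$ form a weakly compact, convex and metrizable set. We first show that $F$ is continuous in $\Lambda$.

Let $m_0=\int p_\theta\,d\Pi_0$. Then $P_\theta(m_0=0)=0$ for $\Pi_0$-almost every $\theta$, and hence for all $\theta$, by continuity and full support. A continuous map from $\Theta$ into $L_1$ is a uniform limit of finite sums of continuous real functions times fixed elements of $L_1$. Therefore the integrals of $p_{\theta'}$ and of $w(\theta',\theta)p_{\theta'}$ relative to $\Pi_\Lambda$ are continuous in $\Lambda$ as elements of $L_1$. The first is at least $(1-\eta)m_0$. So their quotient, which is the posterior loss, is continuous in $P_\theta$-probability. It is bounded by $\max w$, and the continuity of $F(\cdot,\theta)$ follows.

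Define $G(\Lambda,\Lambda')=\int(F(\Lambda,\theta)-2r(\theta))\,d\Lambda'(\theta)$. It is affine in $\Lambda'$ and, by dominated convergence, continuous in $\Lambda$. Draw $\theta$ from $\Pi_\Lambda$, then $X$ from $P_\theta$, and then $\theta'$ from the posterior. The pairs $(\theta,X)$ and $(\theta',X)$ have the same law, so
$$\int F(\Lambda,\theta)\,d\Pi_\Lambda(\theta)=E\,w(\theta',\theta)\le2E\,g(\theta,X)=2\int r\,d\Pi_\Lambda.$$
This says that $\eta G(\Lambda,\Lambda)+(1-\eta)G(\Lambda,\Pi_0)\le0$. Since $G(\Lambda,\Pi_0)\ge-2\int r\,d\Pi_0$, we have
$$G(\Lambda,\Lambda)\le\frac{2(1-\eta)}\eta\int r\,d\Pi_0\qquad\text{for every }\Lambda.$$
Apply Fan's inequality and take $\Lambda'$ to be a point mass. $\square$

PROOF OF THEOREM 1(i). We first bound the denominator of the posterior. The positive part of $-\log\ell_\theta$ has expectation at most $K(p_{\theta_0},p_\theta)+1$. By (2.2) and Markov's inequality, whenever $k_n(\theta)<\infty$,
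$$P_0\big(\ell_\theta<e^{-L(1+k_n(\theta))}\big)\le(\Gamma+1)/L.$$
Let $\nu$ be the probability measure with density $e^{-L(1+k_n)}/Z_n$ relative to $\Pi$. By Fubini's theorem and Markov's inequality, the set of $\theta$ with $\ell_\theta<e^{-L(1+k_n(\theta))}$ has $\nu$-measure at most $1/2$, except on an event of probability at most $2(\Gamma+1)/L$. Outside this event, $\int\ell_\theta\,d\Pi\ge Z_n/2$.

For $j\ge J$, write $A_j=A_n(t_j)$ and $D_j=D_n(t_j)$. Let $F_j$ be a maximal subset of $A_j\setminus D_j$ with mutual $e_n$-distances at least $\xi t_j$. The open balls of radius $\xi t_j/2$ around its points are disjoint, and each carries mass greater than $e^{-cnt_j^2/4}Z_n$ within $A_j$. Hence
$$|F_j|\le e^{cnt_j^2/4}\,\Pi(A_j)/Z_n.$$
Let $\phi$ be the supremum of the tests (2.1), with $t=t_j$, over $\theta_1\in F_j$ and $j\ge J$. Then $P_0\phi\le\sum_j|F_j|e^{-cnt_j^2}\le\Delta_n(J,L)$.

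Every point of $A_j\setminus D_j$ is at distance less than $\xi t_j$ from a point of $F_j$. Therefore
$$P_0\Big[(1-\phi)\int_{\bigcup_{j\ge J}A_j}\ell_\theta\,d\Pi\Big]\le\sum_{j\ge J}\big[e^{-cnt_j^2}\Pi(A_j)+\Pi(D_j)\big]\le Z_n\Delta_n(J,L).$$
The three bounds together give the stated inequality. To obtain (2.4), let $n$, $J$ and $L$ tend to infinity, in this order. $\square$

PROOF OF THEOREM 1(ii). If (2.3) fails, then there are $L\ge1$, $\delta\in(0,1]$ and a subsequence of $n$ along which $\Delta_n(J,L)\ge\delta$ for some $J=J_n\to\infty$. Fix such an $n$, with $A_j$ and $D_j$ as before, and put
$$A=\bigcup_{j\ge J}A_j,\qquad S=\sum_{j\ge J}e^{-3cnt_j^2/4}\,\Pi(A_j).$$
Let $D=\bigcup_{j\ge J}D_j$ if this set has mass at least $\delta Z_n/2$, and $D=\varnothing$ otherwise. In both cases $S+\Pi(D)\ge\delta Z_n/2$.

*The experiment.* If $D\ne\varnothing$, partition each $D_j$ into countably many measurable cells of $e_n$-diameter at most $\xi t_j/4$. The sample space consists of the cells and two further points, $*$ and $\circ$. Let $Q_0$ give mass $\Pi(E)/\Pi(D)$ to the cell $E$; if $D=\varnothing$, let $Q_0=\delta_\circ$. Let $x(\theta)$ be the cell containing $\theta$ if $\theta\in D$, and $x(\theta)=*$ otherwise. Define
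$$Q_\theta=v(\theta)Q_0+(1-v(\theta))\,\delta_{x(\theta)},\qquad v(\theta)=\begin{cases}e^{-3cnt_j^2/4},&\theta\in A_j,\ j\ge J,\\ e^{-Lk_n(\theta)},&\theta\notin A.\end{cases}$$
For $n$ outside the subsequence, use the same definition with $A=D=\varnothing$.

We have $Q_{\theta_0}=Q_0$. The divergence of $Q_0$ and $Q_\theta$ is at most $-\log v(\theta)\le\max(c,L)k_n(\theta)$, so (2.2) holds. Also, $v(\theta)\le\exp(-4c'nd_n^2(\theta,\theta_0))$.

*The tests.* Let $r=d_n(\theta_1,\theta_0)>u>0$, and let $U$ be the open $e_n$-ball of radius $\xi'u$ around $\theta_1$. On $U$ we have $r/2<d_n(\cdot,\theta_0)<3r/2$. Let $\phi$ reject if the observation is $*$ or a cell that meets $U$. For $\theta\in U$ the point $x(\theta)$ is rejected, so $Q_\theta(1-\phi)\le v(\theta)\le e^{-c'nu^2}$.

If $D=\varnothing$, then $Q_0\phi=0$. Otherwise, $U$ meets at most three of the sets $D_j$, and $t_j>u/4$ for each of them. Pick a point in $U\cap D_j$. All cells of $D_j$ that meet $U$ lie at distance less than $2\xi'u+\xi t_j/4\le\xi t_j/2$ from this point. By the definition of $D_j$, their total $Q_0$-mass is at most
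$$e^{-cnt_j^2/4}Z_n/\Pi(D)\le(2/\delta)\,e^{-cnt_j^2/4}.$$
Since $nt_j^2\ge4^{J}\to\infty$, this is at most $\frac13e^{-cnt_j^2/8}$ after discarding finitely many terms of the subsequence. Hence $Q_0\phi\le e^{-cnu^2/128}$, and (2.1) holds with $c'$ and $\xi'$.

*The posterior.* For large $n$ in the subsequence, $v\le1/2$ on $A$. At an observation $y$ with $Q_0(y)>0$, the likelihood ratio equals
$$v(\theta)+(1-v(\theta))\,1\{x(\theta)=y\}/Q_0(y).$$
Its prior integral over $A$ is at least $S+\Pi(D)/2\ge\delta Z_n/4$. Its integral over the complement of $A$ is at most $\int e^{-Lk_n}\,d\Pi=e^LZ_n$. Thus the posterior mass of $A$ is at least $\delta/(\delta+4e^L)$, almost surely, and (2.4) fails for $M_n=2^{J_n}$. $\square$

PROOF OF THEOREM 2. If $\varepsilon$ belongs to the set that defines $\rho_n$, then Lemma 3 gives (7.2) with $\lambda=1$. By Lemma 4, $\mathcal R_n\lesssim\rho_n^2$. Also, $n^{-1}\le\rho_n^2$.

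Next suppose that $P_\theta\Pi(B(\theta,\varepsilon)\mid X)\ge a$ for all $\theta$, where $\varepsilon\ge n^{-1/2}$. By (2.6) and Lemma 2,
$$\Pi(B(\theta,4\varepsilon))\le e^{\lambda n\varepsilon^2}\,\Pi(B(\theta,\varepsilon)),\qquad\lambda=(17\Gamma+1)/a.$$
Put $m=\lceil3\lambda\rceil$. Applying the first inequality of Lemma 3 a total of $3m$ times, we find that
$$\Pi(B(\theta,4m\varepsilon))\le e^{3m\lambda n\varepsilon^2}\,\Pi(B(\theta,m\varepsilon))\le e^{n(m\varepsilon)^2}\,\Pi(B(\theta,m\varepsilon)).$$
Hence $\rho_n\le m\varepsilon\lesssim\varepsilon/a$.

If $\mathcal R_n<\infty$, then by Markov's inequality this applies with $a=1/2$ and $\varepsilon^2=2\mathcal R_n+n^{-1}$, which gives the lower bound on $\mathcal R_n+n^{-1}$. If the posterior converges uniformly at the rate $\varepsilon_n$, then it applies with $a=1/2$ and $\varepsilon=M\varepsilon_n$, for some fixed $M$ and all large $n$. Conversely, if $\rho_n=O(\varepsilon_n)$, then the risk bound and Markov's inequality give uniform convergence. $\square$

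PROOF OF THEOREM 3. *Necessity.* Convergence at $\theta$ yields $M\ge1$ and $n_0$ such that $P_\theta^{(n)}\Pi(B(\theta,M\varepsilon_n)\mid X^{(n)})\ge1/2$ for $n\ge n_0$. Lemma 2 gives the second inequality of (2.7) for these $n$, with $C=2(17\Gamma M^2+1)$. It also shows that every ball around $\theta$ has positive mass. The remaining inequalities in (2.7) follow on enlarging $C$, by an amount that depends only on $\Pi(B(\theta,M\varepsilon_{n_0}))$.

Under uniform convergence, $M$ and $n_0$ do not depend on $\theta$. If $\Theta$ is totally bounded, then every ball of radius $M\varepsilon_{n_0}$ contains one of finitely many fixed balls, so the last mass is bounded away from zero.

*Sufficiency.* We claim that (2.7) implies
$$\Pi(B(\theta,2u))\le e^{Cn\varepsilon_n^2}\,\Pi(B(\theta,u))\qquad\text{for all }u\ge M\varepsilon_n. \tag{7.3}$$
For $u\ge M\varepsilon_1$, this follows from the first inequality of (2.7). Otherwise, let $m\le n$ be the smallest index with $M\varepsilon_m\le u$. Then $u<M\varepsilon_{m-1}\le2M\varepsilon_m$, and we use the second inequality at $m$, together with $m\varepsilon_m^2\le n\varepsilon_n^2$.

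Iterating (7.3) at most $\lceil\log_2(t/(M\varepsilon_n))\rceil\le t/(M\varepsilon_n)$ times gives the inequality in (7.2) at $\theta$, with $\varepsilon=M\varepsilon_n$ and $\lambda=C$. If this holds at every $\theta$, then Lemma 4 proves (ii).

For (i), apply Theorem 1 with $\Theta_n=\Theta$ and $k_n=nd^2(\cdot,\theta_0)$. We have
$$Z_n\ge e^{-2LM^2n\varepsilon_n^2}\,\Pi(B(\theta_0,M\varepsilon_n)).$$
For $t_j\ge M\varepsilon_n$, it follows that $\Pi(A_n(t_j))/Z_n\le\exp(2CMnt_j\varepsilon_n+2LM^2n\varepsilon_n^2)$. By (2.5) and (2.8), $\Pi(D_n(t_j))/Z_n\le\exp(C'n\varepsilon_n^2-cnt_j^2/4)$ for a constant $C'$. These bounds give (2.3).

*Part* (iii). Clearly (2.9) implies (2.7), with a larger $C$. Conversely, $\varepsilon_m\le2\varepsilon_{m'}$ whenever $m\le m'\le2m$. Applying (2.7) at the indices $2,4,\dots,2^{\lfloor\log_2n\rfloor}$ and $n$ therefore gives
$$-\log\Pi(B(\theta,M\varepsilon_n))\le\log C+Cn\varepsilon_n^2+C\sum_{i:\,2^i\le n}2^i\varepsilon_{2^i}^2\lesssim n\varepsilon_n^2,$$
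because $2^i\varepsilon_{2^i}^2\le(2^i/n)^sn\varepsilon_n^2$. This is (2.9).

Finally, under (2.9) we have $Z_n\ge e^{-b_0n\varepsilon_n^2}$ for some $b_0$ depending on $L$. Choose the sets $S_n$ for $b=b_0+1$. The parts of the sets $D_n(t_j)$ outside $S_n$ contribute at most $e^{-n\varepsilon_n^2}\to0$ to $\Delta_n(J,L)$. For large $J$, the parts inside $S_n$ are bounded by (2.5), as before. $\square$

PROOF OF THEOREM 4. For (i), apply Lemma 5 with $w=d$, $g(\theta,x)=d(T(x),\theta)$, any $\Pi_0$ with full support, and $\eta$ close enough to $1$.

For (ii), take $w=\min\{1,(d/\varepsilon-2)_+\}$, $g(\theta,x)=1\{d(T(x),\theta)>\varepsilon\}$ and $\eta=\delta$. The hypothesis of Lemma 5 follows from the triangle inequality. Since $r\le\delta^2$, the bound in the lemma is at most $2\delta^2+2(1-\delta)\delta=2\delta$. It remains to note that $w\ge1\{d>3\varepsilon\}$. $\square$
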